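\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\FF{\mathbb{F}}
\def\tW{\widetilde{W}}
\DeclareMathOperator\proj{proj}

\title{Domestic automorphisms of non-spherical twin buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism interchanging the halves of a twin building is \textit{domestic} if no chamber is opposite its image. Spherical buildings have many domestic automorphisms, and their classification proceeds type by type. We show that for an infinite irreducible Weyl group there is a uniform answer: domestic automorphisms are involutions. This is proved for all automorphisms of thick simply laced twin buildings without Fano plane residues, and for the standard automorphisms of split Kac--Moody groups over infinite fields and, in the $2$-spherical case, over all fields other than $\FF_2$. For complex symmetrisable Kac--Moody groups we deduce a complete classification, in which the opposition diagrams are exactly the Satake diagrams.
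\end{abstract}

\section*{Introduction}

Let $\Delta$ be a thick twin building of irreducible type $(W,S)$, with $S$ finite, and let $\theta$ be an automorphism of $\Delta$ interchanging its two halves. We call $\theta$ \textit{domestic} if no chamber is opposite its image. The \textit{opposition diagram} of $\theta$ records the diagram automorphism induced by $\theta$ and the union of the types of the simplices that are opposite their images. If this union is itself the type of such a simplex then $\theta$ is \textit{capped}.

For finite $W$ these notions have been studied in depth by Parkinson, Van Maldeghem and their collaborators. The opposition diagrams were determined in \cite{PVMa} for buildings without Fano plane residues, and in \cite{PVMb} for the remaining buildings of rank at least~$3$. The classification of the domestic automorphisms themselves occupies a long series of papers; see for example \cite{TTM11,PVMc,PVM1,PVM2,PVM5}. The answer is intricate. It includes root elations, continuous families of homologies, and collineations fixing no chamber.

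Much less is known for infinite $W$. Devillers, Parkinson and Van Maldeghem \cite{DPM} proved that some spherical residue is always opposite its image, and studied automorphisms that send \emph{every} chamber to an opposite. Involutions have a substantial theory of their own, due to Kac and Wang \cite{KW} in characteristic~$0$ and to K\"ohl, Horn and M\"uhlherr \cite{KHM} in the language of buildings. Our main theorem says that in infinite type domesticity forces $\theta$ to be an involution. The \textit{standard} automorphisms in its statement are the products of the Chevalley involution with inner, diagonal, diagram and field automorphisms. They are \textit{linear} if the field automorphism is trivial.

\begin{thm1}\label{thm:main}
Let $\theta$ be a domestic automorphism of a thick twin building $\Delta$ whose Weyl group is irreducible and infinite. Then $\theta$ is an involution in each of the following cases.
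\begin{enumerate}
\item[$(a)$] $\Delta$ is simply laced and has no Fano plane residues.
\item[$(b)$] $\Delta$ is the twin building of a $2$-spherical split Kac--Moody group over a finite field other than $\FF_2$, and $\theta$ is standard.
\item[$(c)$] $\Delta$ is the twin building of an arbitrary split Kac--Moody group over an infinite field, and $\theta$ is standard. In this case $\theta$ is also linear and capped.
\end{enumerate}
\end{thm1}

Affine and indefinite types are both included, and symmetrisability is not assumed. Parts (a) and (b) are instances of Theorem~\ref{thm:geom}, which concerns abstract $2$-spherical twin buildings and uses neither a group nor any classification. Combining part (c) with the work of Kac and Wang gives a complete list in characteristic~$0$. The \textit{admissible pairs} below are the Kac--Moody versions of Satake diagrams (see Section~\ref{sec:class}).

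\begin{cor1}\label{cor:class}
Let $\Delta$ be the twin building of a complex symmetrisable Kac--Moody group of irreducible infinite type. The conjugacy classes of domestic standard automorphisms of $\Delta$ correspond bijectively to the admissible pairs $(J,\pi)$ with $J\neq\emptyset$, taken up to diagram automorphisms. The nodes encircled in the opposition diagram are those of $S\backslash J$.
\end{cor1}

For example, the spherical building $\mathsf{E}_8(\mathbb{C})$ has infinitely many classes of domestic homologies~\cite{PVM1}. In type $\widetilde{\mathsf{E}}_8$ Corollary~\ref{cor:class} gives exactly five classes of domestic automorphisms, with $J$ of type $4\mathsf{A}_1$, $\mathsf{D}_4$, $\mathsf{D}_8$, $\mathsf{E}_7\times\mathsf{A}_1$ and $\mathsf{E}_8$.

The proof goes as follows. At a chamber $C$ of least codistance from its image, $\theta$ induces the identity on a spherical residue. We show that this property propagates, and confines the Weyl distance $\delta(C,\theta^2C)$ to a small part of $W$. This step may be compared with the local structure theorem of Brion, Luna and Vust~\cite{BLV}. As $W$ is infinite, a long Weyl distance can be steered out of that part by moving $C$. So these distances are bounded, and an argument in the spirit of Abramenko and Brown~\cite{AB09} then gives $\theta^2=1$. The propagation breaks down at the exceptional domestic duality of the Fano plane, which is also the source of the uncapped automorphisms in~\cite{PVMb}. We do not know whether Theorem~\ref{thm:main} holds over $\FF_2$, or for diagrams with a label $\infty$ over finite fields.

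Section~\ref{sec:1} collects background on Coxeter groups and twin buildings. Parts (a) and (b) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:2}. Part (c) and Corollary~\ref{cor:class} are proved in Section~\ref{sec:3}.

\section{Definitions and background}\label{sec:1}

Our reference for Coxeter groups and twin buildings is \cite{AB08}. Throughout, $(W,S)$ is irreducible and infinite, and $\pi$ is a diagram automorphism.

\subsection{Coxeter groups}

Let $V$ be the geometric representation, with bilinear form $(\cdot,\cdot)$, root system $\Phi$ and simple roots $\alpha_s$. For $J\subseteq S$ the symbols $W_J$, $\Phi_J$ and $w_J$ have their usual meanings. We write $\leq$ for the Bruhat order, and $x\preceq u$ if $\ell(u)=\ell(x)+\ell(x^{-1}u)$. The Demazure product $*$ is the associative product on $W$ for which $s*w$ is the longer of $w$ and $sw$. It satisfies $x\preceq x*w$ and $w\leq x*w$.

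We identify $W$ with the chamber set of the Coxeter complex, with metric $\ell(x^{-1}y)$. A wall \textit{cuts} a subset of $W$ if it separates two of its elements. Two walls \textit{cross} if each cuts both sides of the other.

The group $\tW=W\rtimes\langle\pi\rangle$ acts faithfully on $V$, and acts on chambers by $(w\pi^k)\cdot x=w\,\pi^k(x)$. Put $\ell(w\pi^k)=\ell(w)$. A generator $s$ is a \textit{left descent} of $m\in\tW$ if $\ell(sm)<\ell(m)$, equivalently $m^{-1}\alpha_s<0$. It is a \textit{right descent} if $m\alpha_s<0$. We say that $s$ \textit{raises} $m$ if $\ell(sms)=\ell(m)+2$, that $s$ \textit{lowers} $m$ if $\ell(sms)=\ell(m)-2$, and that $s$ is a \textit{flip} of $m$ if $m\alpha_s=-\alpha_s$. A descent on both sides either lowers $m$ or is a flip.

Part (a) of the next lemma is essentially in \cite{AB09}.

\begin{lemma}\label{lem:cox}
$(a)$ If $h\in\tW$, and for each $s\in S$ either $h\alpha_s=\alpha_s$ or $h\alpha_s<0$, then $h=1$.

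$(b)$ Every reduced word extends to an infinite reduced word in which each generator occurs infinitely often.
\end{lemma}

\begin{proof}
We use the fact that $W_I$ has infinite index in $W$ whenever $I\neq S$ (see \cite{Deo}).

(a) Let $I=\{s\mid h\alpha_s=\alpha_s\}$. Computing modulo the span of $\Phi_I$, we see that $h$ makes every root of $\Phi^+\backslash\Phi_I$ negative. So this set is finite. Hence $W_I$ has finite index, and $I=S$.

(b) Given $x\in W$ and $s\in S$, choose $w$ shortest in $wW_{S\backslash\{s\}}$ with $\ell(w)>\ell(x)$. Then $u=x*w$ satisfies $x\preceq u$. Moreover $u\notin xW_{S\backslash\{s\}}$, since $w\leq u$. Thus a reduced word for $x$ has a reduced extension in which $s$ occurs again. Now repeat.
\end{proof}

For half-spaces $K'\subsetneq K$, write $K'\Subset K$ if no wall cuts both $K'$ and $W\backslash K$. This is the strong separation of Behrstock and Charney~\cite{BC}. The next lemma is of a kind familiar from the work of Caprace and Sageev~\cite{CS}, and we give a direct proof.

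\begin{lemma}\label{lem:sep}
Suppose that $W$ is not affine. Then every half-space $K$ contains a half-space $K'\Subset K$. If $1\notin K$, $x\in K'$ and $x\preceq u$, then $u$ is at distance at least $\ell(u)-\ell(x)$ from $W\backslash K$.
\end{lemma}

\begin{proof}
Let $\overline V$ be the quotient of $V$ by its radical, so that $\dim\overline V\geq 3$. By Benoist and de la Harpe~\cite{BH} the image of $W$ is Zariski dense in $\mathsf{O}(\overline V)$. The roots are therefore Zariski dense in the irreducible quadric $(v,v)=1$, and so they are not covered by finitely many affine hyperplanes of $\overline V$. Finite subgroups of $W$ have bounded order. Hence there is a finite set $\Lambda=-\Lambda$ of real numbers such that $(\beta,\gamma)\in\Lambda$ whenever the walls of the roots $\beta$ and $\gamma$ cross or coincide.

We construct half-spaces $K=K_0\supsetneq K_1\supsetneq\cdots$ with roots $\gamma_i$ and reflections $r_i$. At each step $\gamma_{i+1}$ can be chosen outside any prescribed finite union $Z=-Z$ of affine hyperplanes. Indeed, take a root $\gamma\notin Z\cup r_iZ$ with $(\gamma,\gamma_i)\notin\Lambda$. Then the wall of $\gamma$ or the wall of $r_i\gamma$ bounds a half-space properly contained in $K_i$.

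First arrange that $\gamma_0,\ldots,\gamma_k$ span $\overline V$. Only finitely many nonzero $v\in\overline V$ then have $(v,\gamma_i)\in\Lambda$ for all $i\leq k$. Choose $\gamma_{k+1}$ with $(v,\gamma_{k+1})\notin\Lambda$ for each of these $v$. A wall cutting both $K_{k+1}$ and $W\backslash K$ would cross the walls of all of $\gamma_0,\ldots,\gamma_{k+1}$, which is impossible. So $K_{k+1}\Subset K$.

For the last statement, a minimal gallery from $x$ to $u$ stays in $K'$. Each wall that it crosses cuts $K'$ and separates $u$ from $1$, and therefore separates $u$ from all of $W\backslash K$.
\end{proof}

If $W$ is affine then $\tW$ acts by isometries on a Euclidean space, whose inner product we denote by $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem:aff}
Suppose that $W$ is affine. Let $p$ be an interior point of the base alcove, let $\gamma$ be a nonzero vector, and let $x$ be an alcove containing $p+t\gamma$ with $t$ sufficiently large. Then for each constant $c$ only finitely many $u\succeq x$ satisfy $\langle up-p,\gamma\rangle\leq c$.
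\end{lemma}

\begin{proof}
Let $\beta$ run through the unit normals of walls with $\langle\beta,\gamma\rangle>0$. By irreducibility these vectors span the space, and $\sum_\beta\langle\beta,\gamma\rangle\beta$ is a positive multiple of $\gamma$. For large $t$ and each $\beta$, some wall with normal $\beta$ separates $1$ from $x$, and hence from $u$. So the numbers $\langle up-p,\beta\rangle$ are all positive. A positive combination of them is bounded above, and thus $up$ lies in a bounded set.
\end{proof}

\subsection{Twin buildings}

Let $\Delta=(\cC_+,\cC_-,\delta^*)$ be a thick twin building of type $(W,S)$. Let $\theta$ be an automorphism interchanging the halves and inducing $\pi$ on $S$, and put $z=\theta^2$. For $X,Y\in\cC_+$ define
$$
\varphi(X,Y)=\delta^*(X,\theta Y)\pi,\qquad \varphi(X)=\varphi(X,X),\qquad \psi(X)=\delta(X,zX)\pi^2 .
$$
Let $\Sigma=\varphi(\cC_+)$. Thus $\theta$ is domestic if and only if $\pi\notin\Sigma$. Replacing $\theta$ by $\theta^{-1}$ replaces $\varphi(X)$ by $\varphi(X)^{-1}$.

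\begin{lemma}\label{lem:panel}
Let $P$ be the $s$-panel of $C\in\cC_+$, let $h=\varphi(C)$, and let $m$ be the shortest element of $\langle s\rangle h\langle s\rangle$.
\begin{enumerate}
\item[$(a)$] If $sm\neq ms$ then there are unique $E,F\in P$ such that $\varphi(X,Y)=s^{[X=E]}\,m\,s^{[Y=F]}$ for all $X,Y\in P$. Here an exponent is $1$ if the condition holds and $0$ otherwise.
\item[$(b)$] If $sm=ms$ then for each $Y\in P$ exactly one $X\in P$ has $\varphi(X,Y)=sm$, and the others have $\varphi(X,Y)=m$.
\end{enumerate}
In particular:
\begin{enumerate}
\item[\textup{(M1)}] If $s$ is a left or right descent of $h$ then $shs\in\varphi(P)$.
\item[\textup{(M2)}] If $s$ is a descent of $h$ on exactly one side then the shorter of $sh$ and $hs$ lies in $\varphi(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the twinning axioms provide $E,F$ with $\varphi(E,F)=sms$, and then determine all the other values. Part (b) is also immediate from the axioms. In case (a) the set $\varphi(P)$ is $\{m,sms\}$ if $E=F$, and by thickness is $\{m,sm,ms\}$ if $E\neq F$. This gives (M1) and (M2).
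\end{proof}

Let $N$ be the least length of an element of $\Sigma$, and call the elements of $\Sigma$ of length $N$ \textit{minimal}. The following is contained in \cite[Section~3]{DPM}.

\begin{lemma}\label{lem:min}
Let $g=\varphi(C)$, and suppose that $\varphi$ takes no shorter value at a chamber adjacent to~$C$. Then $g=w_J\pi$ for a spherical subset $J=\pi(J)$, and $g\alpha_j=-\alpha_j$ for all $j\in J$. If $g$ is minimal then $\varphi(X,Y)=\delta(X,Y)g$ for all $X,Y$ in the $J$-residue of $C$.
\end{lemma}

\begin{proof}
By (M1) and (M2) every descent of $g$ is a flip. The set $J$ of descents is spherical, and $w_Jg$ sends every simple root to a positive root. Hence $g=w_J\pi$. If $g$ is minimal then $\varphi$ is constant on the $J$-residue by Lemma~\ref{lem:panel}(b), and the formula follows from the twinning axioms.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $g=w_J\pi$ be minimal. If $\pi^2=1$ and $z$ fixes every chamber of $\varphi^{-1}(g)$, then $z=1$.
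\end{lemma}

\begin{proof}
Let $\varphi(C)=g$ and let $P$ be the $s$-panel of $C$. Then $z$ preserves $P$ and $\varphi$. We claim that $z$ fixes $P$ pointwise. If $s\in J$ then $\varphi(P)=\{g\}$. If $sg\neq gs$ then each value other than $g$ is taken at most once on $P$. In the remaining case let $X\in P$ have $\varphi(X)=sg$. Then $\varphi(zX,X)$ has the same length as $\varphi(X,X)$, and so $zX=X$ by Lemma~\ref{lem:panel}(b). This proves the claim.

By Lemma~\ref{lem:min} there is $C'\in\varphi^{-1}(g)$ with $\theta C'$ opposite $C$, and $z$ fixes $\theta C'$. A type preserving automorphism of a thick twin building that fixes a chamber, all of its neighbours and an opposite chamber is trivial \cite[Theorem~5.205]{AB08}.
\end{proof}

\begin{lemma}\label{lem:disp}
Let $P$ be the $s$-panel of $C\in\cC_+$ and let $h=\psi(C)$.
\begin{enumerate}
\item[$(a)$] If $h\alpha_s>0$ and $h\alpha_s\neq\alpha_s$, then $\psi(X)$ is longer than $h$ for all but at most two $X\in P$.
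\item[$(b)$] If $|P|\geq4$ then there is $X\in P\backslash\{C\}$ such that $\psi(X)$ equals $h$ or is longer than $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be shortest in $\langle s\rangle h\langle s\rangle$. If $sm\neq ms$ then $P$ and $zP$ are not parallel, and $\psi(X)=sms$ with at most two exceptions. If $sm=ms$ then $\psi(X)$ is $m$ or $sm$ according as the permutation $\proj_P\circ z$ of $P$ fixes or moves $X$. A permutation cannot move exactly one point. Both statements follow.
\end{proof}

\begin{lemma}\label{lem:gal}
$(a)$ Let $x=s_1\cdots s_n$ be reduced, and let $D,C_0,\ldots,C_n\in\cC_+$. Suppose that each $C_{i-1}$ lies in the $s_i$-panel of $C_i$ and is not the projection of $D$ onto this panel. Then $x\preceq\delta(C_0,D)$.

$(b)$ If $E\in\cC_-$ and $C,C'\in\cC_+$ then $\delta^*(E,C')\leq\delta^*(E,C)\,\delta(C,C')$.
\end{lemma}

\begin{proof}
In (a) we have $\delta(C_0,D)=x*\delta(C_n,D)$. For (b), apply $\delta^*(E,\cdot)$ to a minimal gallery from $C$ to $C'$. The result is a folded gallery in $W$ of reduced type, and at each fold it stays on the same side of the wall as $1$. After the last fold the gallery does not cross the wall of that fold. So undoing the last fold increases the endpoint in the Bruhat order. Undoing all folds in turn gives the result.
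\end{proof}

Finally, let $R\subseteq\cC_+$ be a residue of spherical type $T$, and let $m_0$ be the shortest element of $W_T\varphi(C)W_T$ for $C\in R$. The residues $R$ and $\theta R$ are parallel if and only if $m_0$ normalises $T$. In that case $\theta_R=\proj_R\circ\,\theta$ is an automorphism of $R$, and
\begin{equation}\label{eq:res}
\varphi(X)=\delta(X,\theta_RX)\,w_Tm_0\qquad\text{for $X\in R$}.
\end{equation}
It is an \textit{oppomorphism} (it induces opposition on the types of $R$) if and only if $m_0$ centralises $T$. An oppomorphism of a generalised polygon is \textit{exceptional domestic} if it maps some point and some line, but no chamber, to an opposite.

\section{Domestic automorphisms in the $2$-spherical case}\label{sec:2}

In this section we prove the following theorem, and deduce parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:geom}
Let $\Delta$ be a $2$-spherical twin building with infinite irreducible Weyl group and with at least four chambers in each panel. Let $\theta$ be domestic. Suppose that for each rank~$2$ residue $R$ parallel to $\theta R$, which is a generalised $n$-gon with $n\geq3$:
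\begin{enumerate}
\item[\textup{(L1)}] $\theta_R$ is not an exceptional domestic oppomorphism, and
\item[\textup{(L2)}] if $n\geq4$ then $\theta_R$ is an oppomorphism.
\end{enumerate}
Then $\theta$ is an involution.
\end{thm}

These hypotheses are in force in Sections~\ref{sec:local} and~\ref{sec:global}. By \eqref{eq:res}, condition (L1) has the following consequence: if $m_0$ centralises $T=\{r,s\}$ and $\varphi(R)$ contains $rm_0$ and $sm_0$, then $m_0\in\Sigma$. The hypotheses also hold for $\theta^{-1}$.

\subsection{Residue arguments}\label{sec:local}

For $m\in\tW$ let $\Psi(m)=\{\beta\in\Phi\mid m\beta=-\beta\}$. If $g=w_J\pi$ is minimal then $\Psi(g)=\Phi_J$, and $J\neq\emptyset$ as $\theta$ is domestic. A root is \textit{linked} to $m$ if it is not orthogonal to $\Psi(m)$, and $s\in S$ is linked to $m$ if $\alpha_s$ is. Note that
\begin{equation}\label{eq:perp}
\beta+m\beta\ \text{ is orthogonal to }\Psi(m)\text{ for every root }\beta .
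\end{equation}
In particular $m$ fixes no root linked to it.

Let $\cK$ be the smallest subset of $\Sigma$ that contains the minimal elements and has the following property: if $m\in\cK$, if $s$ is linked to $m$ and raises $m$, and if $sms\in\Sigma$, then $sms\in\cK$. By induction, for $m\in\cK$ every positive root made negative by $m$ or by $m^{-1}$ is linked to $m$. In particular all descents of $m$ are linked to $m$.

\begin{prop}\label{prop:key}
Let $m\in\cK$ and let $s$ be linked to $m$. Then $sm\notin\Sigma$, $ms\notin\Sigma$, and $sms\in\cK$.
\end{prop}

\begin{proof}
Suppose it is known that $sm,ms\notin\Sigma$. Then by (M2) the generator $s$ raises $m$, lowers $m$, or is a flip. If it raises $m$ then $E=F$ in Lemma~\ref{lem:panel}(a), so $sms\in\Sigma$ and hence $sms\in\cK$. If it is a flip then $sms=m$. We argue by induction on $\ell(m)$, for $\theta$ and $\theta^{-1}$ together. It therefore suffices to show that $sm\notin\Sigma$, and that $sms\in\cK$ when $s$ lowers $m$.
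\smallskip

\noindent\textit{The minimal case.} Let $m=w_J\pi$ be minimal. No generator lowers $m$. Suppose that $sm=\varphi(C)$. Then $s\notin J$ by minimality, and so some $j\in J$ does not commute with $s$. Let $R$ be the $\{s,j\}$-residue of $C$. The generator $s$ is a descent of $sm$ on the left only, and $j$ is a descent of $sm$ on the right only. By (M2), $\varphi(R)$ contains both $m$ and $smj=sjm$.

The element $sjm$ has length $N$, so $sjm=w_I\pi$ as in Lemma~\ref{lem:min}, and clearly $s\in I$. Put $m_0=jm$. Since $m$ negates $\alpha_j$ and $sm_0$ negates $\alpha_s$, the element $m_0$ fixes both $\alpha_j$ and $\alpha_s$. As $\varphi(R)$ contains $jm_0$ and $sm_0$, condition (L1) gives $m_0\in\Sigma$. But $\ell(m_0)=N-1$, a contradiction.
\smallskip

\noindent\textit{The inductive step.} Now let $m=rm'r$, where $m'\in\cK$ and $r$ is linked to $m'$ and raises it. If $s=r$ the result follows from the induction hypothesis for $m'$. So let $T=\{r,s\}$ have two elements, and let $|W_T|=2n$. Starting from $m'$, lower by elements of $T$ for as long as possible. By induction we stay in $\cK$, and we obtain
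$$
m=um_1u^{-1},\qquad m_1\in\cK,\qquad u\in W_T,\qquad \ell(m)=\ell(m_1)+2\ell(u),
$$
together with a reduced word for $u$ beginning with $r$. Let $t$ be the last letter of this word, and write $T=\{t,t'\}$. Then $t$ is linked to $m_1$ and raises it. By induction $t'$ is either a flip of $m_1$, or is not a descent on either side. The shortest element $m_0$ of $W_TmW_T$ is $t'm_1$ in the first case and $m_1$ in the second. Also by induction,
\begin{equation}\label{eq:ind}
xm_1\notin\Sigma\quad\text{for each $x\in T$ linked to $m_1$}.
\end{equation}
In particular $m_0\notin\Sigma$ if $m_1=t'm_0$, and $tm_0\notin\Sigma$ if $m_1=m_0$. Put $d=u^{-1}su$. The root $u^{-1}\alpha_s$ of this reflection is linked to $m_1$.
\smallskip

\noindent\textit{Case 1: $m_0$ centralises $T$.} Since $t$ raises $m_1$, we have $m_1=t'm_0$ and $n\geq3$. Thus $m_0\notin\Sigma$.

We claim that $em_0\notin\Sigma$ if $e\in W_T$ is noncentral of even length, or if $e=w_T$ with $n$ odd. Suppose otherwise. Using (M2) in the first case and (M1) in the second, we reach both words of some odd length less than $n$. Repeated use of (M1) then leads to their middle letters, which are different. All of this happens in one $T$-residue $R$, so $rm_0,sm_0\in\varphi(R)$. This contradicts (L1) and proves the claim.

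Now $m=em_0$, where $e=ut'u^{-1}$ is a non-simple reflection. As $s$ is linked to $m$, it does not commute with $e$. So $se$ is noncentral of even length, and $sm\notin\Sigma$. If $s$ lowered $m$ then $e=w_T$, which is excluded by the claim.
\smallskip

\noindent\textit{Case 2: $m_0$ interchanges $r$ and $s$.} Here $m_1=m_0$, and $2\ell(u)\leq n\leq3$ by (L2), so $u=r=t$. If $n=3$ then $u^{-1}\alpha_s=\alpha_r+m_0\alpha_r$ is not linked to $m_1$, by \eqref{eq:perp}. Hence $n=2$. Then $sm=tm_0\notin\Sigma$ and $sms=m_0\in\cK$.
\smallskip

\noindent\textit{Case 3: $m_0$ does not normalise $T$.} The group $W_T\cap m_0W_Tm_0^{-1}$ is generated by $T\cap m_0Tm_0^{-1}$. So either $m_0$ maps no root of $\Phi_T$ into $\Phi_T$, or $m_0\alpha_a=\alpha_b$ for some $a,b\in T$ and $\pm\alpha_a$ are the only such roots. This gives three subcases:
\begin{center}
(A) there is no such root; \qquad (B) $a=b$; \qquad (C) $a\neq b$.
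\end{center}
In (A) and (C) we have $m_1=m_0$. In (B) we have $a=t'$, since $t$ raises $m_1$.

For $e\in W_T$, the left descents of $em_0$ in $T$ are those of $e$. Its only possible right descent in $T$ is $a$, which occurs exactly when $eb<e$. Call $e$ \textit{free} if $em_0$ has no right descent in $T$. By (M2),
\begin{equation}\label{eq:free}
\text{if $e$ is free and $em_0\in\Sigma$, then $e'm_0\in\Sigma$ for every suffix $e'$ of $e$.}
\end{equation}

Suppose that $sm=udm_1u^{-1}$ lies in $\Sigma$, and conjugate by the letters of $u$ in turn. At each stage we have an element $cm_1u'^{-1}$, with $c\in W_T$ and $u'$ a suffix of the word $u$. Let $x$ be the first letter of $u'$ and let $\beta=-u'^{-1}\alpha_x$. Then $\beta$ and $m_1\beta$ are positive. So $x$ is a right descent of $cm_1u'^{-1}$, and (M1) applies, unless $\beta=\alpha_a$. In (B) and (C) the longest element of $W_Tm_0W_T$ has length $\ell(m_0)+2n-1$, so $u\neq w_T$, and $\beta$ is simple only at the last step, where $\beta=\alpha_t$. We conclude that $dm_1\in\Sigma$, or else we are in (C) with $a=t$ and $adm_0a=adb\,m_0\in\Sigma$. We now obtain a contradiction in each subcase.

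(A) By \eqref{eq:ind} the reflection $d$ is not simple, so it has a suffix $xy$ with $\{x,y\}=T$. By \eqref{eq:free} both $xym_0$ and $ym_0$ lie in $\Sigma$. Applying (M1), (M2) and (M1) to $xym_0$ gives $ym_0x$, $m_0x$ and $xm_0$ in turn. So $tm_0\in\Sigma$, contrary to \eqref{eq:ind}.

(B) Again $d$ is not simple. So $n\geq3$, and $\Sigma$ contains an element $em_0$ with $e\in W_T\backslash\{1,t'\}$. Choose such an $e$ of least length. Suppose that $e$ is not free, so that $et'<e$. If $t'$ is not a left descent of $e$ then (M2) replaces $e$ by $et'$. If $t'$ lowers $e$ then (M1) replaces $e$ by $t'et'$. Otherwise $e=w_T$ with $n$ even, and (M2) replaces $e$ by $te$. Each of these contradicts the choice of $e$. Hence $e$ is free and ends with $t$. By \eqref{eq:free} both $tm_0$ and $m_0$ lie in $\Sigma$, contrary to \eqref{eq:ind}.

(C) By \eqref{eq:perp} the vector $\alpha_a+\alpha_b$ is orthogonal to $\Psi(m_0)$. It follows that both generators are linked to $m_0$, and that $d\neq w_T$. The map $e\mapsto aeb$ permutes the reflections of $W_T$ other than $w_T$. So $em_0\in\Sigma$ for some reflection $e\neq w_T$. By \eqref{eq:ind} and \eqref{eq:free} no such $e$ is free, and therefore $e$ begins and ends with $b$. But then (M1) gives $aeb\,m_0\in\Sigma$, and $aeb$ is a free reflection. This is a contradiction.

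Thus $sm\notin\Sigma$. Suppose finally that $s$ lowers $m$. Then $m$ is the longest element of $W_Tm_0W_T$. In (C) this is impossible, since $\ell(m)-\ell(m_0)$ is even. In (B) we would have $m=w_Tt'm_0w_T$, so that $r$ or $s$ is a flip of $m$, which is false. In (A) we have $m=w_Tm_0w_T$, and the reduced word for $w_T$ beginning with $s$ gives a chain of lowerings from $m$ to $m_0$. Its members lie in $\Sigma$ by (M1). Its steps are linked, because $m$ makes every positive root of $\Phi_T$ negative. Hence $sms\in\cK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom}}\label{sec:global}

Fix a minimal element $g=w_J\pi$, and put $m_x=x^{-1}gx$ for $x\in W$. Call a wall \textit{linked} if its roots are linked to $g$. The wall between $x$ and $xs$ is linked if and only if $s$ is linked to $m_x$. It separates $x$ from $g\cdot x$ if and only if $s$ is a left descent of $m_x$. It is a wall of $\Phi_J$ if and only if $s$ is a flip of $m_x$.

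Let $\Omega$ be the set of $x\in W$ that are separated from $1$ by linked walls only. This set is convex and is invariant under $W_J$ and $\pi$. Every chamber can be moved into $\Omega$ by reflections in unlinked walls. By Proposition~\ref{prop:key} we have $m_x\in\cK$ for all $x\in\Omega$, and each descent of such an $m_x$ either lowers it or is a flip. Let
$$
\cV=\{v\in W\mid y^{-1}\leq y^{-1}v\text{ for all }y\in\Omega\}.
$$
We write twin apartments as $\{A_x,A_x^-\mid x\in W\}$, where $A_x\in\cC_+$ and $\delta^*(A_x,A_y^-)=x^{-1}y$.

\begin{lemma}\label{lem:apt}
If $\varphi(C)=g$ then there is a twin apartment with $A_1=C$ and $\theta A_x=A^-_{g\cdot x}$ for all $x\in\Omega$. In particular $\varphi(A_x)=m_x$ for $x\in\Omega$. Moreover $\delta(C,zC)\in\cV$.
\end{lemma}

\begin{proof}
Choose $C'$ with $\delta(C,C')=w_J$. By Lemma~\ref{lem:min} the chambers $A_1=C$ and $A_1^-=\theta C'$ are opposite, and the twin apartment they determine has $A_{w_J}=C'$ and $A^-_{w_J}=\theta C$. Let $\Omega'$ be the set of $x\in\Omega$ such that $\theta A_y=A^-_{g\cdot y}$ for every $y$ in the $\langle g\rangle$-orbit of $x$. Then $\Omega'$ is convex and $g$-invariant, and contains $1$.

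Let $x\in\Omega'$ and let $s$ be linked to $m_x$. We show that $xs\in\Omega'$, from which $\Omega'=\Omega$ follows. If $s$ is a descent of $m_x$ then $xs$ lies on a minimal gallery from $x$ to $g\cdot x$, and we use convexity. Otherwise $s$ raises $m_x$. The chambers of Lemma~\ref{lem:panel}(a) in the $s$-panel of $A_x$ are then $E=A_{xs}$ and $F=\theta^{-1}A^-_{g\cdot(xs)}$. As $sm_x\notin\Sigma$ we have $E=F$. The same argument applies to each image of the pair $(x,xs)$ under $\langle g\rangle$, and so $xs\in\Omega'$.

Now let $y\in\Omega$, and write $y=g\cdot x$ with $x\in\Omega$. Then
$$
\delta^*(A_y^-,zC)=\delta^*(\theta A_x,\theta A^-_{w_J})=\pi(x^{-1}w_J)=y^{-1}=\delta^*(A_y^-,C).
$$
Lemma~\ref{lem:gal}(b) gives $y^{-1}\leq y^{-1}\delta(C,zC)$.
\end{proof}

A \textit{ray} is an infinite sequence $x_i=s_1\cdots s_i$ ($i\geq0$) in $\Omega$ such that $s_i$ raises $m_{x_{i-1}}$ for all $i$, and each generator occurs infinitely often among the $s_i$. Then $\ell(m_{x_i})=N+2i$, and so $\ell(x_i)=i$. The image of a ray under $\pi$ is a ray.

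\begin{lemma}\label{lem:ray}
For a suitable minimal element $g$ there are a ray $(x_i)$ and an index $n$ such that, for each constant $c$, only finitely many $u\succeq x_n$ lie within distance $c$ of $\cV$.
\end{lemma}

\begin{proof}
\textit{Case 1: $W$ is affine.} Take any minimal $g$. Choose a vector $\gamma$ in the span of the normals of the walls of $\Phi_J$, pointing into the fundamental chamber of $W_J$. The linear part of $g$ negates $\gamma$, and the unlinked walls are parallel to $\gamma$. Choose $p$ in the interior of the base alcove so that the half-line $q=p+t\gamma$, $t\geq 0$, meets the walls one at a time. Let $x_0,x_1,\ldots$ be the alcoves that it passes through. They lie in $\Omega$, and no wall of $\Phi_J$ is crossed.

Let $\beta$ be an affine function that vanishes on the wall between $x_{i-1}$ and $x_i$ and is positive at $p$. Since $gp$ lies in the alcove $w_J$, we have $\beta(q)+\beta(gq)=\beta(p)+\beta(gp)>0$. So this wall separates $x_i$ from $g\cdot x_i$, and hence $s_i$ lowers $m_{x_i}$. Every generator recurs, because proper standard parabolic subgroups are finite. Thus $(x_i)$ is a ray.

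The function $w\mapsto|wp-p|$ is increasing for the Bruhat order. So $|x_ip-p|\leq|x_ip-vp|$ for all $v\in\cV$ and all $i$. Letting $i\to\infty$ gives $\langle vp-p,\gamma\rangle\leq0$. The result now follows from Lemma~\ref{lem:aff}.
\smallskip

\noindent\textit{Case 2: $W$ is not affine.} Start with any minimal $g$. Let $K_0$ be a half-space bounded by a wall $M$ of $\Phi_J$, and choose $K_1\Subset K_0$. Every unlinked wall crosses $M$, and so does not cut $K_1$. The reflections in unlinked walls preserve $K_0$. After applying such reflections we may therefore assume that $K_1\subseteq\Omega$. Choose $K_2\Subset K_1$ and $x\in K_2$.

Since $m_x\in\cK$, there is a gallery of lowering steps, across linked walls, from $x$ to some $x'$ with $m_{x'}$ minimal. Replace $g$ by $m_{x'}$ and translate everything by $x'^{-1}$. We still have $K_1\subseteq\Omega$, and $M$ is a wall of the new $\Phi_J$. Moreover $x=x_n$ now ends a sequence $1=x_0,\ldots,x_n$ of raising steps in~$\Omega$.

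Every wall of $\Phi_J$ equals or crosses $M$. Hence none of them bounds or cuts $K_1$. As $W_J$ meets $W\backslash K_0$, it follows that $W_J\cap K_1=\emptyset$. Extend the sequence $(x_i)$ using Lemma~\ref{lem:cox}(b). Then $x_i\in K_1$ for $i\geq n$. For $i>n$ the wall between $x_{i-1}$ and $x_i$ cuts $K_1$, and so it cuts neither $W\backslash K_0$ nor $W_J$. It therefore separates $x_i$ from $W\backslash K_0=g\cdot K_0$, which contains $g\cdot x_i$. Thus $s_i$ lowers $m_{x_i}$, and $(x_i)$ is a ray.

Taking $y=v$ in the definition of $\cV$ shows that $\cV\cap\Omega=\{1\}$. Hence $\cV\subseteq W\backslash K_1$, and the result follows from Lemma~\ref{lem:sep} applied to $K_2\Subset K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Take $g$ as in Lemma~\ref{lem:ray}. Given a ray, put $\cX_i=\varphi^{-1}(m_{x_i})$. If $X\in\cX_i$ with $i>0$, then all other chambers of the $s_i$-panel of $X$ lie in $\cX_{i-1}$, by Lemma~\ref{lem:panel}(a).
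\smallskip

\noindent\textit{Claim 1: $\ell\circ\psi$ is bounded on $\cX_0$.} Use the ray and the index $n$ of Lemma~\ref{lem:ray}, and let $C_n\in\cX_n$. Successively choose $C_{i-1}\in\cX_{i-1}$ in the $s_i$-panel of $C_i$, avoiding the projection of $zC_n$. By Lemma~\ref{lem:gal}(a) the element $u=\delta(C_0,zC_n)$ satisfies $x_n\preceq u$. It is within distance $n$ of $\delta(C_0,zC_0)$, which lies in $\cV$ by Lemma~\ref{lem:apt}. So there are only finitely many possibilities for $u$, and $\ell\circ\psi$ is bounded on $\cX_n$. By Lemma~\ref{lem:apt} each chamber of $\cX_0$ is within distance $n$ of $\cX_n$, and the claim follows.
\smallskip

\noindent\textit{Claim 2: $\pi^2=1$, and for any ray $z$ fixes $\cX_i$ pointwise for all large $i$.} Let $L_i$ be the supremum of $\ell\circ\psi$ on $\cX_i$. By Lemma~\ref{lem:disp}(b) we have $L_i\leq L_{i-1}$. By Claim~1 the sequence is therefore finite, and constant for $i\geq i_0$, say. Choose $i_1$ so that every generator occurs among $s_{i_0+1},\ldots,s_{i_1}$, and choose a chamber of $\cX_{i_1}$ at which $\psi$ takes a value $h$ of length $L_{i_1}$. By Lemma~\ref{lem:disp}(b) we can descend from this chamber to $\cX_{i_0}$ while keeping the value $h$. Applying Lemma~\ref{lem:disp}(a) at each step shows that $h\alpha_s=\alpha_s$ or $h\alpha_s<0$ for every $s\in S$. So $h=1$ by Lemma~\ref{lem:cox}(a), proving the claim.
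\smallskip

Now let $\varphi(C)=g$, and take the twin apartment of Lemma~\ref{lem:apt}. Since $w_J$ commutes with $g$ we have $m_{g\cdot x_i}=m_{\pi(x_i)}$. Claim~2 for the rays $(x_i)$ and $(\pi(x_i))$ shows that $z$ fixes $A_{x_i}$ and $A_{g\cdot x_i}$ for large $i$. These chambers are at distance $\ell(m_{x_i})=N+2i$, so $C$ lies on a minimal gallery joining them. Hence $z$ fixes $C$. By Lemma~\ref{lem:rigid} we have $z=1$.
\end{proof}

\subsection{Applications}

The next lemma is known (see \cite{TTM11,PTM}). We include the short proof.

\begin{lemma}\label{lem:plane}
A projective plane with at least four points on each line has no exceptional domestic duality.
\end{lemma}

\begin{proof}
Let $\tau$ be such a duality, and let $p$ be a non-absolute point. A flag is opposite its image exactly when neither of its elements is absolute. So every line $L$ through $p$ is absolute, and for each non-absolute point $q$ the non-absolute line $\tau q$ consists of absolute points. A point $q\in L$ can only be absolute if $q=\tau L$ or $\tau q=L$. Thus $L$ has at most two absolute points.

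In particular there are at least three non-absolute points, and hence three lines consisting of absolute points. Each line through $p$ must pass through one of their pairwise intersections. There are at most three such points and at least four such lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$ and $(b)$]
In both cases each panel has at least four chambers, and we check the remaining hypotheses of Theorem~\ref{thm:geom}. In (a), condition (L2) is vacuous and (L1) is Lemma~\ref{lem:plane}.

In (b) the permutation $\pi$ preserves the generalised Cartan matrix $(a_{rs})$. So an element of $\tW$ can only interchange the simple roots indexed by $r$ and $s$ if $a_{rs}=a_{sr}$. This gives (L2). Up to duality, a finite thick quadrangle with an exceptional domestic collineation has order $(2,2)$, $(2,4)$ or $(3,5)$, and such a hexagon has order $(2,2)$ or $(2,8)$; see \cite{TTM12,PTM} and \cite[Theorem~1.1]{PVM2}. Our residues have order $(q,q)$ with $q\geq3$. Together with Lemma~\ref{lem:plane} this gives (L1).
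\end{proof}

\section{Kac--Moody groups over infinite fields}\label{sec:3}

In this section we prove Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:class}. Let $G$ be a simply connected split Kac--Moody group over an infinite field $\FF$. It is generated by root elements $x_\alpha(t)$, and $\cC_\pm=G/B_\pm$; see \cite{Mar}. A standard automorphism $\theta$ acts on both $G$ and $\Delta$, with $\theta(aX)=\theta(a)\theta X$.

For $s\in S$, take an integrable highest weight module over $\FF$ whose highest weight is the fundamental weight $\varpi_s$. Let $v_s$ be a highest weight vector, and let $D_s(a)$ be the coefficient of $v_s$ in $av_s$. By the Birkhoff decomposition,
\begin{equation}\label{eq:minor}
D_s(a^{-1}b)\neq0\quad\text{if and only if}\quad\delta^*(bB_+,aB_-)\in W_{S\backslash\{s\}}.
\end{equation}
By integrability, $D_s(a_0x_{\beta_1}(t_1)a_1\cdots x_{\beta_k}(t_k)a_k)$ is a polynomial in $t_1,\ldots,t_k$ for fixed $a_i\in G$. Any finite set of chambers of $\cC_+$ lies in a single \textit{polynomial family} $x_{\beta_1}(t_1)\cdots x_{\beta_k}(t_k)B_+$.

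\subsection{Proof of Theorem~\ref{thm:main}(c)}

\begin{lemma}\label{lem:generic}
Every domestic standard automorphism is linear. If $\theta$ is linear then $\Sigma$ has a unique minimal element $g=w_J\pi$, and $\theta$ is capped with encircled nodes $S\backslash J$. Moreover $\cX=\varphi^{-1}(g)$ is Zariski open in every polynomial family.
\end{lemma}

\begin{proof}
If $\theta$ is domestic then by Lemma~\ref{lem:min} there is a panel $P$ with $\theta_P=1$. Panels are projective lines over $\FF$, and projections between parallel panels are projective maps. So $\theta_P$ is semilinear with respect to the field automorphism of $\theta$, which must therefore be trivial.

Let $\theta$ be linear. Let $J$ be the set of generators that occur in $\delta^*(C,\theta C)$ for every $C\in\cC_+$. By \eqref{eq:minor}, the condition $\delta^*(C,\theta C)\in W_{S\backslash\{s\}}$ is Zariski open in polynomial families. As $\FF$ is infinite, some chamber $C$ satisfies this condition for all $s\notin J$, and thus $\delta^*(C,\theta C)\in W_J$. Choose such a chamber with $\varphi(C)$ shortest. A shorter value of $\varphi$ at an adjacent chamber would again lie in $W_J\pi$. So Lemma~\ref{lem:min} applies, and the definition of $J$ forces $\varphi(C)=w_J\pi$.

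Any minimal element $w_I\pi$ has $I\supseteq J$, and hence $I=J$. By minimality, $\cX$ is the set of all chambers $C$ with $\delta^*(C,\theta C)\in W_J$. The remaining statements follow.
\end{proof}

In particular, if a panel meets $\cX$ then all but finitely many of its chambers lie in $\cX$. The next proposition takes the place of Proposition~\ref{prop:key}.

\begin{prop}\label{prop:wall}
Let $\theta$ be a domestic standard automorphism, let $j\in J$ and let $C\in\cX$. Then $\delta(C,zC)$ is within distance $N$ of a chamber adjacent to the wall of $\alpha_j$.
\end{prop}

\begin{proof}
Let $P$ be the $j$-panel of $C$. By Lemma~\ref{lem:min} the $J$-residue of $C$ contains a panel $P'$ such that $Q=\theta P'$ is opposite $P$. Let $X\in P$, and let $Y\in P'$ be the chamber with $\delta^*(X,\theta Y)=j$. We claim that $\proj_Q(\theta^{-1}X)=\theta Y$.

Suppose not. After conjugating $\theta$ by an element of $G$, we may assume that $\proj_Q(\theta^{-1}X)=B_-$ and $\theta^{-1}X=wB_-$, where $jw>w$. Then $x(t)=x_{-\alpha_j}(t)$ fixes $\theta^{-1}X$. Write $X=bB_+$ and $\theta Y=aB_-$, where $a=x(t_0)n_j$ and $n_j$ is the usual lift of $j$. The chamber $X$ is opposite every chamber of $Q$ other than $\theta Y$, so $D_j(b)\neq0$. Consider the polynomial
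$$
f(t,t')=D_j\big(a^{-1}\,\theta(x(t'))^{-1}\,x(t)\,b\big).
$$
By \eqref{eq:minor} it vanishes whenever $\varphi(x(t)X,x(t')Y)=j\pi$. We make three observations.
\begin{enumerate}
\item[(1)] Since $x(t')$ fixes $\theta^{-1}X$, we have $\varphi(X,x(t')Y)=\varphi(X,Y)=j\pi$. So $f(0,t')=0$.
\item[(2)] For all but finitely many $t$ we have $x(t)Y\in\cX$, and then $\varphi(x(t)X,x(t)Y)=\delta(X,Y)g=j\pi$ by Lemma~\ref{lem:min}. So $f(t,t)=0$.
\item[(3)] Up to sign, $f(t,0)$ is the component of weight $\varpi_j-\alpha_j$ in $x(t-t_0)bv_j$. So the coefficient of $t$ in $f(t,0)$ is $\pm D_j(b)\neq0$.
\end{enumerate}
By (1) and (3) the linear part of $f$ is a nonzero multiple of $t$. This contradicts (2), proving the claim.

Thus $\theta^{-1}P$ projects bijectively onto $Q$. Applying $\theta$, the panels $P$ and $zP'$ are parallel. Hence $\delta(C,zY)$ is adjacent to the wall of $\alpha_j$ for $Y\in P'$. Finally, $zC$ is within distance $N$ of $zY$.
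\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
By Lemma~\ref{lem:generic} it remains to show that $z=1$. Fix $j\in J$. By Lemma~\ref{lem:sep} or Lemma~\ref{lem:aff} there is an element $x\in W$, of length $n$ say, such that only finitely many $u\succeq x$ lie within any given distance of the wall of $\alpha_j$.

Let $C_n\in\cX$. We can choose $C_{n-1},\ldots,C_0\in\cX$ as in Lemma~\ref{lem:gal}(a), with $D=zC_n$. Then $u=\delta(C_0,zC_n)$ satisfies $x\preceq u$ and is within distance $n$ of $\delta(C_0,zC_0)$. By Proposition~\ref{prop:wall} there are only finitely many possibilities for $u$. So $\ell\circ\psi$ is bounded on $\cX$.

Let $h$ be a longest element of $\psi(\cX)$. Lemma~\ref{lem:disp}(a) shows that $h\alpha_s=\alpha_s$ or $h\alpha_s<0$ for every $s$, and so $h=1$ by Lemma~\ref{lem:cox}(a). Thus $\pi^2=1$ and $z$ fixes $\cX$ pointwise. Now apply Lemma~\ref{lem:rigid}.
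\end{proof}

\subsection{The classification over $\mathbb{C}$}\label{sec:class}

Let $\FF=\mathbb{C}$, and let the Kac--Moody algebra $\mathfrak{g}$ be symmetrisable. Let $J\subseteq S$ be spherical, and let $\pi$ be an automorphism of the Dynkin diagram preserving $J$. The pair $(J,\pi)$ is \textit{admissible} if $\pi^2=1$, if $\pi$ acts on $J$ as $-w_J$, and if $\alpha_s(\rho_J^\vee)\in\mathbb{Z}$ for each $s\notin J$ fixed by $\pi$. Here the $\alpha_s$ are the simple roots of $\mathfrak g$, and $2\rho_J^\vee$ is the sum of the positive coroots of type $J$.

We use the theorem of Kac and Wang \cite{KW} in the form given by Kolb \cite[Section~2]{Kol}. Each admissible pair defines an involution $\theta(J,\pi)$ of $\mathfrak{g}$, which acts on the roots as $-w_J\pi$ and is trivial on the semisimple subalgebra of type $J$. This construction is a bijection from admissible pairs, up to diagram automorphisms, to conjugacy classes of involutions of the second kind (those that interchange the two classes of Borel subalgebras).

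\begin{proof}[Proof of Corollary~\ref{cor:class}]
By Theorem~\ref{thm:main}(c) a domestic standard automorphism is linear, and its square acts trivially on $\Delta$. The square then centralises every root group. So the automorphism is an involution of the second kind, and is conjugate to some $\theta(J,\pi)$. By Lemma~\ref{lem:generic} it remains to prove that the minimal element for $\theta=\theta(J,\pi)$ is $w_J\pi$.

The $J$-residue $R$ of $B_+$ is opposite $\theta R$, and $\theta_R=1$. Take a polynomial family $a(t)B_+$ with $a(0)=1$ which meets $\cX$. By \eqref{eq:minor}, the residue $a(t)R$ is opposite its image for all $t$ in a Zariski open set containing $0$. On this connected set, $a(t)^{-1}\theta_{a(t)R}\,a(t)$ is an element of the adjoint group of type $J$. It has order at most $2$, because $\theta$ is an involution. It depends continuously on $t$, since it is given by the Levi component of $a(t)^{-1}\theta(a(t))$.

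The identity is isolated among the elements of order at most $2$ in a complex algebraic group. Hence $\theta_{a(t)R}=1$ for all these $t$, and so $\varphi(a(t)B_+)=w_J\pi$. Some of these chambers lie in $\cX$, and the result follows.
\end{proof}

\end{document}
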